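\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\optc}{\mathrm{opt}_{\mathrm{cc}}}
\newcommand{\eps}{\varepsilon}

\title{Minimum-Turn Covering Tours:\\ A 5/3-Approximation and APX-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of sweeping an integral orthogonal polygon, possibly with holes, by a closed axis-parallel tour of a unit square cutter that makes as few turns as possible. We give a polynomial-time $5/3$-approximation, improving the factor $3.75$ of Arkin, Bender, Demaine, Fekete, Mitchell, and Sethia. The main tool is a lower bound derived from stable matchings between the horizontal and vertical strips of the polygon. We also answer their question about approximation schemes: unless P${}={}$NP there is none, even for thin polygons. An asymptotic scheme does exist. For a polygon with $n$ edges, we find a tour with at most $(1+\eps)\opt+8n^2/\eps$ turns in time polynomial in the input size and $1/\eps$.
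\end{abstract}

\section{Introduction}

To mill a pocket, a cutter has to pass over every point of it without leaving it. The same task faces a lawn mower, a cleaning robot, or a drone inspecting a field. Such machines slow down whenever they change direction, so the number of turns can matter more than the distance traveled.

Arkin et al.~\cite{abdfms} began the algorithmic study of this objective. Their central case is \emph{integral orthogonal milling}, in which the pocket is a union of $N$ pixels bounded by $n$ edges and the cutter moves from pixel to pixel. They proved that minimizing the number of turns is NP-complete, and they gave a $3.75$-approximation, which to our knowledge has remained the best guarantee. They also gave a polynomial-time approximation scheme (PTAS) for a weighted sum of length and turns, with running time exponential in the number of holes. They asked whether there is a PTAS for turns alone.

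In this paper we prove the following results.
\begin{enumerate}
\item[(1)] Minimum-turn milling has no PTAS unless P${}={}$NP. This holds even for \emph{thin} pockets, which contain no $2\times2$ square of pixels (Theorem~\ref{th:hard}).

\item[(2)] There is a $5/3$-approximation for minimum-turn tours (Theorem~\ref{th:main}) and a $7/4$-approximation for minimum-turn cycle covers (Theorem~\ref{th:cc}). Both run in time $O(N\log N+n^3)$. For tours, the factor $5/3$ can also be achieved in time polynomial in $n$ and $\log N$ (Corollary~\ref{co:implicit}).

The algorithm of Arkin et al.\ first chooses straight strips that cover the pocket, and then pays for a turn at each end of each strip. This loses a factor of two when most turns of an optimal tour end a useful horizontal move and also begin a useful vertical one. We choose the turns directly, by a stable matching procedure, and prove that it never chooses more of them than an optimal tour has.

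\item[(3)] There is an asymptotic approximation scheme with additive error $8n^2/\eps$ (Theorem~\ref{th:scheme}). In particular, for a pocket of fixed shape, the approximation factor can be made to tend to $1$ as the cutter shrinks.
\end{enumerate}
Table~\ref{tab} compares these results with earlier ones. We do not determine the best possible factor for tours: it lies between $5/3$ and a constant slightly above $1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & Arkin et al.~\cite{abdfms} & This paper & Section\\
\hline\hline
Hardness for tours & NP-complete & APX-hard & \ref{sec:hard}\\
Cycle cover factor & $2.5$ & $7/4$ & \ref{sec:cc}\\
Tour factor & $3.75$ & $5/3$ & \ref{sec:tours}\\
Tour factor when $\opt\ge 8n^2/\eps^2$ & $3.75$ & $1+2\eps$ & \ref{sec:scheme}\\
Tour time (explicit) & $O(N^{2.376}+n^3)$ & $O(N\log N+n^3)$ & \ref{sec:tours}\\
Tour time (implicit) & $O(n^{2.5}\log N+n^3)$ & $(n+\log N)^{O(1)}$ & \ref{sec:scheme}\\
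\hline
\end{tabular}
\caption{Results for integral orthogonal milling. The two encodings are explained in Section~\ref{sec:prelim}. Our implicit running time is a polynomial of higher degree than the earlier one.}
\label{tab}
\end{table}

\subsubsection*{Related Work}

Approximation algorithms for minimum-length milling and lawn mowing were given by Arkin, Fekete, and Mitchell~\cite{afm}. For turn costs, the paper~\cite{abdfms} also contains a $4/3$-approximation for thin pockets, which we do not improve, and results for more general settings. Fekete and Krupke~\cite{fk} proved that minimum-turn cycle cover is NP-hard in grid graphs. They also developed a linear programming method that handles partial coverage; for full tours in grid graphs its factor is $6$. Practical planners that take turns into account include those of Ramesh et al.~\cite{rifs} and Krupke~\cite{krupke}.

Our main tool comes from the theory of stable matchings~\cite{gs}, in the form with choice functions developed by Fleiner~\cite{fleiner}. Every finite set of grid points has a subset with at most two points on each grid line, such that all remaining points lie on horizontal or vertical segments spanned by the subset. This fact is known: Fleiner presents it as a competition problem in~\cite{slides}. Our Lemma~\ref{le:kernel} is the same statement for strips. What we add is that such a subset gives a lower bound on turn cost, with a correction for parity, and that it can be completed cheaply to a tour.

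We correct parities as in Christofides' algorithm~\cite{chr}. Balancing two ways of doing so to obtain $5/3$ is reminiscent of Hoogeveen's analysis for traveling salesman paths~\cite{hoo}. From~\cite{abdfms} we take two ideas: every tour must run along the boundary at the ends of strips, and intersection graphs of segments can be simulated by thin corridors. Kisfaludi-Bak and Marx~\cite{km} recently proved APX-hardness of Subset TSP on several other classes of intersection graphs.

\section{Preliminaries}\label{sec:prelim}

This section defines the problem and restates it as a problem about multisets of edges in a bipartite graph.

\subsubsection*{Problem Definitions}

The \emph{pocket} $P$ consists of $N\ge2$ pixels and is connected through shared sides. It may have holes, and its boundary has $n$ edges. A \emph{cycle} is a closed walk of positive length that steps between adjacent pixels of $P$. A $90^\circ$ turn counts as one turn and a U-turn as two, so every cycle has at least four turns. A \emph{cycle cover} is a set of cycles that together visit all pixels, and a \emph{tour} is a cycle cover with one cycle. We write $\opt=\opt(P)$ and $\optc$ for the minimum number of turns of a tour and of a cycle cover.

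A \emph{strip} is a maximal horizontal or vertical run of pixels of $P$; it may be a single pixel. The \emph{strip graph} $B$ has a vertex for each strip, and each pixel is an edge joining the two strips that contain it. This graph is simple, bipartite, and connected.

We regard a multiset $F$ of pixels as a multigraph on strips. The \emph{degree} of a strip is the number of members of $F$ in it, and $V(F)$ is the set of strips of positive degree. The \emph{components} of $F$ are those of the multigraph $(V(F),F)$. We call $F$ \emph{even} if all degrees are even. The \emph{span} of $F$ in a strip is the smallest interval of the strip containing the members of $F$ that lie in it. We call $F$ \emph{dominating} if every pixel of $P$ lies in the span of $F$ in at least one of its two strips. Finally, $F$ is \emph{feasible} if it is even, connected, and dominating.

\begin{lemma}\label{le:model}
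\textup{(a)} The turns of a cycle cover, with each U-turn listed twice, form an even dominating multiset in which every component has at least four members. For a tour, this multiset is connected.

\textup{(b)} Let $F$ be even and dominating, and suppose that each component contains two distinct pixels. Then there is a cycle cover with at most $|F|$ turns and one cycle for each component.

In particular, $\opt$ is the minimum size of a feasible multiset.
\end{lemma}

\begin{proof}
(a) View a U-turn as two $90^\circ$ turns separated by a move of length zero. A cycle then alternates between horizontal and vertical moves, and its turns form a closed walk in $B$. Every visited pixel lies on a move, and hence between two turns in the same strip.

(b) In every strip, pair up the members of $F$ so that the two outermost ones form a pair. This decomposes $F$ into closed walks of $B$. We let the cutter move straight between paired members, which covers every span.

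Suppose that two different walks have a pair in the same strip, and let $w\le x\le y\le z$ be the four members involved. Both pairings $\{w,z\},\{x,y\}$ and $\{w,y\},\{x,z\}$ cover the interval from $w$ to $z$, and at least one differs from the current pairing. Switching to it merges the two walks and uncovers nothing. Repeating this leaves one walk for each component.

Each walk alternates between horizontal and vertical moves, with one turn for each member. Dropping moves of length zero does not increase the turn cost.
\end{proof}

With sorting and a union--find structure, the construction in (b) takes $O(N\log N)$ time when $|F|=O(N)$.

\subsubsection*{Other Issues}

For a set $T$ of vertices of even cardinality, a \emph{$T$-join} is a multiset of edges whose odd-degree vertices are exactly those of $T$. Every $T$-join contains edge-disjoint paths that pair up $T$. A minimum $T$-join in a connected graph with $k$ vertices can be computed in time $O(k^3)$~\cite{ej,schrijver}. If a closed walk of length $t$ visits all of $T$, then there is a $T$-join of size at most $t/2$: cut the walk at one visit to each vertex of $T$, and take alternate pieces.

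As in~\cite{abdfms}, the input is \emph{explicit} if it lists the pixels and \emph{implicit} if it lists the vertices of $P$ in binary. In the implicit case $\opt$ can be exponential in the input size. The output is then a short description of a feasible multiset, from which Lemma~\ref{le:model} recovers the tour. The input is explicit everywhere except in Section~\ref{sec:scheme}.

\section{APX-Hardness}\label{sec:hard}

The NP-hardness proof in~\cite{abdfms} starts from Hamiltonicity of grid graphs, and it yields no constant gap. To get a gap we have to simulate a nonplanar structure, so corridors must cross. A tour may turn at any crossing, and we have to make sure that it pays for each unintended turn.

\begin{theorem}\label{th:hard}
There is a constant $\gamma>0$ such that it is NP-hard to approximate minimum-turn tours within a factor of $1+\gamma$, even for thin pockets given explicitly.
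\end{theorem}

\begin{corollary}
Unless \textup{P${}={}$NP}, there is no PTAS for minimum-turn milling in the thin orthogonal case, and hence none in the integral orthogonal case.
\end{corollary}

The reduction has two steps, and the first passes from pockets to segments. Let $S$ be a set of axis-parallel segments with integer endpoints. Assume that any two segments that meet are perpendicular and cross in a point interior to both, and that the intersection graph $G$ is connected. Let $R$ be a multiset of edges of $G$ with multiplicities at most two. An \emph{augmentation} is a multiset $A$ of edges of $G$ such that the multigraph $(S,R+A)$ is connected and has only even degrees. Let $\alpha$ be the minimum size of an augmentation.

\begin{lemma}\label{le:corridors}
In time polynomial in $|S|$ and the coordinates, one can construct a thin pocket with $\opt=4|S|+3|R|+\alpha$.
\end{lemma}

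\begin{proof}
Scale by $8$, identify pixels with integer points, and replace each segment by the \emph{corridor} of pixels on it. For an edge of $R$ whose segments cross at $(x,y)$, attach an \emph{elbow} through the pixels
\[
e_1=(x+2,y),\quad m_1=(x+2,y+1),\quad e_2=(x+2,y+2),\quad m_2=(x+1,y+2),\quad e_3=(x,y+2).
\]
For a second copy of the edge, attach the reflection of this elbow through $(x,y)$. The resulting pocket is thin. Its strips with more than one pixel are the corridors and the two legs $\{e_1,m_1,e_2\}$ and $\{e_2,m_2,e_3\}$ of each elbow. In $B$, the pixels $e_1,e_2,e_3$ form a path between the two corridors.

Given an augmentation $A$, take both end pixels of each corridor twice, the pixels $e_1,e_2,e_3$ of each elbow once, and the crossing pixels given by $A$. This multiset is feasible and has size $4|S|+3|R|+|A|$.

Conversely, let $F$ be feasible. A pixel that is an end of both its strips must belong to $F$. A pixel that forms a strip by itself has even multiplicity. Hence $F$ contains each end of each corridor at least twice.

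In an elbow, $m_1$ and $m_2$ have even multiplicity, so the multiplicities of $e_1,e_2,e_3$ have the same parity. If it is odd, the elbow contains at least three members of $F$. If it is even, the elbow contains at least six, because $F$ must contain $e_2$, one of $e_1,m_1$, and one of $e_3,m_2$. Let $A$ consist of the members of $F$ at crossings of two corridors, together with one copy of the corresponding edge for each even elbow. Each corridor has the same parity in $R+A$ as in $F$, and $R+A$ is connected because $F$ is. So $A$ is an augmentation, and $|F|\ge4|S|+3|R|+|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
We use the following form of the PCP theorem~\cite[Proposition~2.1.2]{feige}. Consider 3CNF formulas in which each clause contains three distinct variables and each variable occurs in exactly five clauses. For some $\eps_0>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least an $\eps_0$ fraction of the clauses.

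\emph{Construction.} Let the formula have clauses $C_1,\dots,C_m$ and variables $x_1,\dots,x_r$, so that $r=3m/5$ and $m\ge5$. For each clause $C_j$, draw vertical segments $z_j$ and $z'_j$ at abscissas $20j+14$ and $20j+15$, from height $0$ to height $20(r+1)$. Draw one horizontal segment at height $10$, from abscissa $0$ to $20(m+1)$.

For each occurrence of a variable $x_i$ in a clause $C_j$, draw the following segments, in coordinates relative to $(20j,20i)$; see Figure~\ref{fi:gadget}.
\begin{itemize}
\item Four vertical \emph{posts} $\{x\}\times[0,5]$, for $x=2,5,8,11$.
\item Two horizontal segments $a=[2,16]\times\{7\}$ and $b=[2,16]\times\{8\}$.
\item For a positive occurrence, $g=[1,6]\times\{4\}$ and $q=\{3\}\times[3,9]$. For a negative occurrence, $g=[4,9]\times\{4\}$ and $q=\{6\}\times[3,9]$.
\end{itemize}
Number the posts of $x_i$ as $t_1,\dots,t_{20}$ from left to right. For $s<20$, join $t_s$ and $t_{s+1}$ by a horizontal \emph{link} number $s$ that extends one unit beyond both. Its height is $20i+1$ for odd $s$ and $20i+2$ for even $s$. Extend $t_1$ and $t_{20}$ two units downward, and join them in the same way by link number $20$, at height $20i-1$.

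The links join the posts in a cycle of length $20$. This cycle has two perfect matchings, formed by the odd links and by the even links. The segment $g$ crosses the same two posts as an odd link if the occurrence is positive, and as an even link if it is negative.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.36]
\foreach \x in {2,5,8,11} {\draw[line width=1.7pt] (\x,0)--(\x,5);}
\draw (1,1)--(6,1) (7,1)--(12,1) (-2,2)--(3,2) (4,2)--(9,2) (10,2)--(18,2) (-2,-1)--(18,-1);
\draw (1,4) node[left]{$g$}--(6,4);
\draw (3,3)--(3,9) node[above]{$q$};
\draw[line width=1.7pt] (2,7)--(16,7) node[right]{$a$};
\draw[line width=1.7pt] (2,8)--(16,8) node[right]{$b$};
\draw (14,-2)--(14,10) node[above left]{$z_j$};
\draw (15,-2)--(15,10) node[above right]{$z'_j$};
\end{tikzpicture}
\caption{A positive occurrence in clause $C_j$. Terminals are bold, and the unlabeled horizontal segments are links.}
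\label{fi:gadget}
\end{figure}

Call the posts and all segments $a,b$ \emph{terminals}, and let $T$ be the set of terminals. Then $|S|=38m+1$ and $|T|=18m$. A post crosses only its two links and possibly one segment $g$. The segments $a$ and $b$ of an occurrence in $C_j$ cross only $q$, $z_j$, and $z'_j$. In particular, no two terminals cross.

Partition $S$ into the singletons $\{z_j\}$, the pairs $\{g,q\}$, and one \emph{main class} containing everything else. The main class induces a connected subgraph of $G$: the segment at height $10$ crosses every $z'_j$, and link $20$ of each variable crosses some $z'_j$. Take a spanning tree of this subgraph. Put each of its edges into $R$ once or twice, so that the odd-degree vertices are exactly the terminals; this is possible because $|T|$ is even. Also put each edge $gq$ into $R$ twice. The components of $(S,R)$ are now the classes. In an augmentation, exactly the terminals have odd degree, so $\alpha\ge|T|$.

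\emph{Satisfiable formulas.} Fix a satisfying assignment. For a true variable select its odd links, and for a false variable its even links. Replace a selected link by the segment $g$ on the same posts whenever there is one. Thus $g$ is selected exactly when its literal is true. Let $A$ join each selected segment to its two posts.

In each clause $C_j$, choose one true literal and join its segments $a,b$ to $z_j$. For the other two literals, join $a,b$ to $q$. Now every terminal has degree one, every other segment has even degree, and every class is attached to the main class. Hence $\alpha=|T|$.

\emph{Unsatisfiable formulas.} Let $A$ be an augmentation of size $|T|+e$. Call a segment \emph{bad} if it is a terminal of degree more than one in $A$, or an endpoint of an edge of $A$ that contains no terminal. Since no edge joins two terminals, at most $2e$ segments are bad. The gadget of a variable consists of its posts, links, and segments $g$. The gadget of $C_j$ consists of $z_j$ and the segments $a,b,q$ of its three occurrences.

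Suppose that the gadget of a variable has no bad segment. Then each post has one edge of $A$, and each link or segment $g$ is joined to both of its posts or has no edge of $A$. So $A$ induces one of the two perfect matchings of the cycle of posts. Set the variable to true for the odd matching and to false for the even one. A segment $g$ of this variable then has an edge of $A$ only if its literal is true. Set all other variables arbitrarily.

Now let $C_j$ be a clause such that neither its own gadget nor those of its variables contain a bad segment. At most $5\cdot2e$ clauses fail this condition. By connectivity, $z_j$ has an edge of $A$, and it leads to the segment $a$ or $b$ of some occurrence. That terminal has no other edge. The segment $q$ of this occurrence has even degree, and it could be joined only to the other terminal, at most once. So $q$ has no edge of $A$. The class $\{g,q\}$ must therefore be attached through $g$, and the literal is true.

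The assignment thus violates at most $10e$ clauses. If every assignment violates at least $\eps_0m$ clauses, then $e\ge\eps_0m/10$.

Put $L=4|S|+3|R|+|T|$. Since $|R|\le2|S|$, we have $L\le400m$. By Lemma~\ref{le:corridors}, it is NP-hard to distinguish $\opt=L$ from $\opt\ge(1+\eps_0/4000)L$.
\end{proof}

\section{Approximation Tools}

We use three tools. Boundary strips (Section~\ref{sec:boundary}) are visited by every solution, so parities can be corrected cheaply there. Kernels (Section~\ref{sec:kernel}) provide both a dominating set and a lower bound. Extending a kernel (Section~\ref{sec:extend}) moves its parity defects to boundary strips.

\subsection{Boundary Strips}\label{sec:boundary}

A \emph{boundary strip} is a strip that contains an end pixel of a strip perpendicular to it. Let $M$ be the set of boundary strips. Each of them runs along an edge of $P$, and the pixels along one edge lie in a single strip, so $|M|\le n$. Every strip is adjacent in $B$ to a boundary strip, through either of its end pixels.

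\begin{lemma}\label{le:boundary}
\textup{(a)} If $F$ is dominating, then $M\subseteq V(F)$.

\textup{(b)} Any two boundary strips are joined by a shortest path of $B$ that lies in $B[M]$. In particular, $B[M]$ is connected.
\end{lemma}

\begin{proof}
(a) Let the strip $\tau$ contain an end pixel $p$ of a perpendicular strip $\sigma$. If $p$ lies in the span of $F$ in $\sigma$, then $p\in F$. Otherwise $p$ lies in the span in $\tau$. In both cases $\tau\in V(F)$.

(b) Let $\sigma\notin M$ be, say, vertical. Then every pixel of $\sigma$ has a left neighbor in $P$. These neighbors lie in one vertical strip, which crosses every strip that $\sigma$ crosses. Continuing to the left, we reach a boundary strip that crosses every strip that $\sigma$ crosses. It can replace $\sigma$ in any walk of $B$. Apply this to the vertices of a shortest path, one at a time.
\end{proof}

\begin{lemma}\label{le:join}
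For every $T\subseteq M$ of even cardinality, a minimum $T$-join of $B$ can be found within $B[M]$ in time $O(N+n^3)$. Its size is at most $\opt/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:boundary}(b), the paths of a minimum $T$-join can be taken in $B[M]$, which has at most $n$ vertices. By Lemmas~\ref{le:model}(a) and~\ref{le:boundary}(a), an optimal tour gives a closed walk of length $\opt$ in $B$ through all of $M$.
\end{proof}

The next lemma is the merging bound of~\cite{abdfms}, stated for multisets.

\begin{lemma}\label{le:merge}
A dominating multiset with $c$ components can be made connected by adding $c-1$ pixels. Adding each of them twice preserves all parities. In particular, $\opt\le\frac32\optc$.
\end{lemma}

\begin{proof}
Every component contains a boundary strip or is adjacent to one. All boundary strips lie in components, and $B[M]$ is connected. So the graph whose vertices are the components and whose edges are the pixels joining them is connected, and we take a spanning tree. For the last claim, note that an optimal cycle cover has at most $\optc/4$ components.
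\end{proof}

\subsection{Kernels}\label{sec:kernel}

A \emph{kernel} is a dominating set $K$ of pixels, without repetitions, that has at most two pixels in each strip. Its components are paths and cycles of $B$. Every pixel outside $K$ lies strictly between two pixels of $K$ in one of its strips. Kernels exist by the deferred acceptance algorithm; compare~\cite{gs,fleiner,slides}.

\begin{lemma}\label{le:kernel}
A kernel can be computed in time $O(N)$.
\end{lemma}

\begin{proof}
Each horizontal strip \emph{offers} its leftmost and its rightmost pixel among those not yet discarded. While some vertical strip contains three offered pixels, discard the middle one of the three. Let $K$ be the set of offered pixels at the end. It has at most two pixels in each strip.

An offered pixel stays offered until it is discarded. So the span of the offered pixels in a vertical strip never shrinks, and every discarded pixel lies in the span of $K$ in its vertical strip. Every other pixel lies in the span of $K$ in its horizontal strip. Each pixel is offered at most once, and handling the offers one at a time takes constant time for each.
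\end{proof}

Fix a kernel $K$, and call a strip \emph{loose} if it contains exactly one pixel of $K$. Let $p\in K$ lie in the strip $\sigma$. If $\sigma$ contains a second pixel $p'$ of $K$, then the \emph{tail} of $p$ in $\sigma$ is the interval that starts at $p$, leads away from $p'$, and runs to the end of $\sigma$. If $\sigma$ is loose, the tail is all of $\sigma$. The \emph{territory} of $p$ is the union of its two tails.

The following lower bound is the basis of all our algorithms.

\begin{lemma}\label{le:lb}
Let $K$ be a kernel, and let $F$ be the multiset of turns of a cycle cover. If $V(F)$ contains $\ell$ loose strips, then
\[
|F|\ge|K|+\ell .
\]
\end{lemma}

\begin{proof}
We first show that the territories are pairwise disjoint. A pixel of $K$ lies in no territory but its own. Any other pixel lies strictly between two pixels of $K$ in one of its strips, and so it is in no tail of that strip. In its other strip it is in at most one tail.

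It now suffices to show that the territory of each $p\in K$ contains at least $1+\ell(p)$ members of $F$, where $\ell(p)$ is the number of loose strips through $p$ that belong to $V(F)$.

Since $F$ is dominating, $p$ lies in the span of $F$ in some strip, and the tail of $p$ in that strip contains a member of $F$. This settles the case $\ell(p)=0$.

A loose strip through $p$ lies entirely in the territory of $p$. If it belongs to $V(F)$, it contains at least two members, because $F$ is even. This settles the case $\ell(p)=1$.

Let $\ell(p)=2$, and suppose that the territory contains only two members. Both lie in both strips, so they are copies of $p$, and they form a component of $F$. This contradicts Lemma~\ref{le:model}(a).
\end{proof}

\subsection{Extending a Kernel}\label{sec:extend}

The strips of odd degree in a kernel are the loose ones. An optimal tour need not use them, so Lemma~\ref{le:join} does not apply yet. We repair this by extending the paths of the kernel to the boundary.

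Call a component of a multiset \emph{cyclic} if it contains a cycle of the simple graph $B$, and \emph{acyclic} otherwise. Such a cycle has at least four edges.

\begin{lemma}\label{le:extend}
In time $O(N)$ one can compute a dominating multiset $D$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Every strip of odd degree in $D$ is a boundary strip.
\item[\textup{(ii)}] Every component of $D$ contains two distinct pixels. A component without a boundary strip is a cycle of the kernel from which $D$ was built.
\item[\textup{(iii)}] If $D$ has $c_1$ acyclic components, then $|D|+c_1\le\optc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute a kernel $K$, and treat each $p\in K$ as follows.
\begin{itemize}
\item If neither strip through $p$ is loose, keep $p$.
\item If exactly one is loose, let $\sigma$ be the other one. Replace $p$ by the end pixel of $\sigma$ that lies in the tail of $p$. This may be $p$ itself.
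\item If both are loose, call $p$ \emph{isolated}. Choose a strip $\sigma$ through $p$ that has at least two pixels, and that is a boundary strip if either strip through $p$ is one. Call $\sigma$ \emph{chosen}, and replace $p$ by the two end pixels of $\sigma$.
\end{itemize}
The choice in the last case is possible. Indeed, if one strip through $p$ is a single pixel, then the other is a boundary strip, and it has at least two pixels because $N\ge2$.

Let $D$ be the result. A strip with two pixels of $K$ still has two distinct pixels of $D$, and its span has not shrunk. A loose strip may lose its span $\{p\}$, but then $p$ lies in the span in $\sigma$. So $D$ is dominating.

Each replacement pixel joins $\sigma$ to a boundary strip. Hence a strip outside $M$ has degree two in $D$ if it is chosen or has two pixels of $K$, and degree zero otherwise. This proves (i).

Every member of $D$ lies in a strip with two distinct pixels of $D$. A component without a boundary strip contains no replacement pixel and has all degrees equal to two, so it is a cycle of $K$. This proves (ii).

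For (iii), call a loose boundary strip \emph{spare} if it is not chosen. Since $M\subseteq V(K)$, a strip of $V(D)$ that is not spare is chosen or has two pixels of $K$. In both cases it contains two distinct pixels of $D$. So a component without a spare strip is cyclic, and there are at least $c_1$ spare strips.

Let $F$ be the multiset of turns of an optimal cycle cover. All spare strips are loose and belong to $V(F)$, by Lemma~\ref{le:boundary}(a). We claim that each isolated pixel $p$ lies in a loose strip of $V(F)$ that is not spare. If the strip chosen for $p$ is a boundary strip, it will do. Otherwise neither strip through $p$ is a boundary strip, so neither is spare, and one of them belongs to $V(F)$ because $F$ is dominating.

Different isolated pixels lie in different strips. If there are $k$ isolated pixels, Lemma~\ref{le:lb} therefore gives
\[
\optc\ge|K|+k+c_1=|D|+c_1 . \qedhere
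\]
\end{proof}

\section{Approximation Algorithms}

We complete a kernel to a tour in three ways.
\begin{enumerate}
\item[(i)] \textbf{Extended kernel + parity correction + merging.} Each merge costs two turns. This works well when most of the kernel lies on cycles, since these need no parity correction.
\item[(ii)] \textbf{Extended kernel + connection + parity correction.} Each connection costs one turn, and the parity correction costs at most $\opt/2$. This works well when there are few components.
\item[(iii)] \textbf{Coarse kernel + spirals.} In a wide pocket, bundles of parallel cycles are joined at constant cost per bundle.
\end{enumerate}

\subsection{Cycle Covers}\label{sec:cc}

For cycle covers, parity correction alone suffices.

\begin{theorem}\label{th:cc}
In time $O(N\log N+n^3)$ one can compute a cycle cover with at most $\optc+\frac12\opt\le\frac74\optc$ turns.
\end{theorem}

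\begin{proof}
Take $D$ from Lemma~\ref{le:extend}, and let $T\subseteq M$ be its set of odd-degree strips. Add a minimum $T$-join in $B[M]$. Since $M\subseteq V(D)$, this creates no new component, and Lemma~\ref{le:model}(b) yields a cycle cover. The bounds follow from Lemmas~\ref{le:extend}(iii), \ref{le:join}, and~\ref{le:merge}.
\end{proof}

\subsection{Tours}\label{sec:tours}

Our main algorithm takes the better of approaches (i) and (ii).

\begin{theorem}\label{th:main}
For an integral orthogonal polygon with $n$ edges and $N$ pixels, possibly with holes, one can compute a tour with at most $\frac53\opt$ turns in time $O(N\log N+n^3)$.
\end{theorem}

\begin{proof}
Take $D$ from Lemma~\ref{le:extend}. Suppose that it has $c_0$ cyclic and $c_1$ acyclic components, and put $c=c_0+c_1$. We construct two feasible multisets.

\emph{First solution.} Let $T\subseteq M$ be the set of odd-degree strips of $D$. Deleting one cycle from each cyclic component of $D$ leaves a $T$-join with at most $|D|-4c_0$ members. Add a minimum $T$-join in $B[M]$ to $D$; this creates no new component. Then merge the components by Lemma~\ref{le:merge}, adding each pixel twice. The result $F_1$ is feasible, and
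\begin{equation}\label{eq:1}
|F_1|\le2|D|-4c_0+2(c-1).
\end{equation}

\emph{Second solution.} We first make $D$ connected while keeping all odd-degree strips in $M$.

Let $Q$ be a component without a boundary strip. By Lemma~\ref{le:extend}(ii), it is a cycle of the kernel. Pick a pixel $p$ of $Q$, and replace it by two pixels, the far ends of its two tails. No span shrinks, and $Q-p$ is still connected. The new pixels join the two strips through $p$ to boundary strips, and only these boundary strips change their degree. So the size grows by one, the number of components drops by at least one, and all odd-degree strips remain in $M$.

After doing this for every such $Q$, each component contains a boundary strip. We join the remaining components by single edges of the connected graph $B[M]$. In total the size has grown by at most $c-1$. The odd-degree strips now form a set $T'\subseteq M$, and we add a minimum $T'$-join in $B[M]$. The result $F_2$ is feasible, and Lemma~\ref{le:join} gives
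\begin{equation}\label{eq:2}
|F_2|\le|D|+(c-1)+\tfrac12\opt .
\end{equation}

Adding twice (\ref{eq:2}) to (\ref{eq:1}) and using Lemma~\ref{le:extend}(iii), we obtain
\[
|F_1|+2|F_2|\le4(|D|+c_1)+\opt-4\le4\optc+\opt\le5\opt .
\]
So the smaller of $F_1$ and $F_2$ has at most $\frac53\opt$ members, and Lemma~\ref{le:model}(b) turns it into a tour. The two joins take time $O(N+n^3)$, and all other steps take time $O(N\log N)$.
\end{proof}

\paragraph{Remark}
Arkin et al.~\cite[Section~5.2]{abdfms} show that any tour can be rearranged, without extra turns, so that it covers each pixel at most four times. Their simultaneous factor of $4$ for length therefore carries over to our tours.

\subsection{An Asymptotic Approximation Scheme}\label{sec:scheme}

We now let $P$ be given implicitly. The horizontal and vertical lines through its vertices cut its bounding box into fewer than $n$ horizontal and vertical \emph{slabs} in total. All grid columns of a vertical slab meet $P$ in the same pattern, and likewise for rows. Changing the slab widths to other positive integers gives a pocket with the same number of edges. The next lemma describes the effect of such a change.

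\begin{lemma}\label{le:stretch}
Let $P'$ arise from $P$ by duplicating one grid column or row.
\begin{enumerate}
\item[\textup{(a)}] Identifying the two copies maps a feasible multiset for $P'$ to one for $P$. Hence $\opt(P)\le\opt(P')$.
\item[\textup{(b)}] $\opt(P')\le\opt(P)+n$.
\item[\textup{(c)}] A feasible multiset for $P$ with no member in that column or row is also feasible for $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a column is duplicated. For (a), the identification maps each strip monotonically onto a strip, and the degree of a strip is the sum of the degrees of its preimages.

For (b), a feasible multiset for $P$ still dominates all old pixels. The new column contains at most $n/4$ vertical strips, since $P$ has $n/2$ horizontal edges. Add both end pixels of each of these strips twice. The horizontal strips through these pixels were already boundary strips of $P$, so the result is connected, and hence feasible.

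For (c), each pixel of the column lies strictly between two members in its horizontal strip, and so does its copy.
\end{proof}

For a pocket $P_0$, which we allow to be a single pixel, let $uP_0$ be obtained by replacing each pixel with a $u\times u$ \emph{block}. The next lemma shows that the kernel bound is nearly tight for such pockets. Its spirals are modeled on the square donut example of~\cite{abdfms}.

\begin{lemma}\label{le:blowup}
Let $K_0$ be a kernel of $P_0$, and let $u\ge2$ be even. Then $u|K_0|\le\opt(uP_0)$. Moreover, $uP_0$ has a feasible multiset of size at most $(1+2/u)\opt(uP_0)$ whose members lie in at most $2|K_0|$ blocks. It can be described in time polynomial in $|P_0|$ and $\log u$.
\end{lemma}

\begin{proof}
We first build an even kernel $K_1$ of $P_1=2P_0$. In the $2\times2$ block of each $p\in K_0$, take the following pixels.
\begin{itemize}
\item If neither strip through $p$ is loose, take the corner pixel facing both tails, and the pixel diagonally opposite to it.
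\item If exactly one is loose, take the two pixels on the side facing the tail in the other strip.
\item If both are loose, take all four pixels.
\end{itemize}
Both copies of a strip with two pixels of $K_0$ receive one pixel in each of these two blocks. Each copy of a loose strip receives zero or two pixels. The blocks of $K_0$ are dominated by inspection, and every other block lies strictly between two blocks of $K_0$ in some strip. So $K_1$ is an even kernel, and $2|K_0|\le|K_1|\le4|K_0|$. It consists of $c\le|K_1|/4$ cycles.

Put $v=u/2$, so that $uP_0=vP_1$. In the $v\times v$ block of each pixel of $K_1$, number the rows and the columns $1,\dots,v$, starting at the corner that faces both tails. Write $(i,j)$ for the pixel in row $i$ and column $j$. Let $K$ consist of the diagonal pixels $(i,i)$ of these blocks. The pixel $(i,j)$ lies in the span in its row if $j\ge i$, and in its column if $j\le i$. The other blocks are dominated as before, so $K$ is a kernel of $uP_0$. By Lemma~\ref{le:lb},
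\[
u|K_0|\le v|K_1|=|K|\le\opt(uP_0).
\]

Each cycle $C$ of $K_1$ gives rise to $v$ parallel cycles of $K$. Indeed, if we follow $C$ as a closed curve, each of the $v$ lanes keeps a constant signed distance to the left of the center line, and so it closes up after one round.

Choose one block of $C$ and delete its diagonal. This leaves $v$ paths, the $i$th of which joins row $i$ of the block to column $i$. Insert the pixels $(i+1,i)$ for $1\le i<v$, the pixel $(1,v)$, and two copies of $(1,1)$. All degrees are even again, the $v$ paths lie in one component, and the size has grown by two. Every row and column of the block still has a member in the block. The pixel $(i,j)$ is now dominated in its row if $j\ge i-1$, and in its column otherwise. So the multiset is still dominating.

After doing this for all cycles, we have $c$ components. Lemma~\ref{le:merge} provides $c-1$ pixels of $P_1$ that connect $K_1$. Adding one pixel from each of their blocks twice gives a feasible multiset of size at most
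\[
v|K_1|+4c\le(v+1)|K_1|\le(1+2/u)\opt(uP_0).
\]
It consists of $|K_1|$ diagonal runs and $O(c)$ further pixels. Its members lie in at most $|K_0|+c\le2|K_0|$ of the $u\times u$ blocks.
\end{proof}

\begin{theorem}\label{th:scheme}
For every $\eps\in(0,1]$, a tour with at most $(1+\eps)\opt+8n^2/\eps$ turns can be described in time polynomial in $n$, $\log N$, and $1/\eps$.
\end{theorem}

\begin{proof}
Arkin et al.~\cite[Sections~4.3 and~5.2]{abdfms} compute the minimum number $s$ of strips that cover $P$ in time $O(n^{2.5}\log N)$, and they show that $s\le\opt\le6s$. Put $t=6s$, so that $\opt\le t\le6\opt$, and let
\[
u=2\left\lceil\frac2\eps+\frac{\eps t}{24n^2}\right\rceil .
\qquad\text{Then}\qquad
\max\left\{\frac4\eps,\frac{\eps t}{12n^2}\right\}\le u\le\frac6\eps+\frac{\eps\,\opt}{2n^2}.
\]
Let $P^+$ arise from $P$ by rounding every slab width up to a multiple of $u$. This takes fewer than $nu$ duplications, so $\opt(P^+)\le\opt+n^2u$ by Lemma~\ref{le:stretch}(b).

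Put $W=\lfloor26n^2/\eps\rfloor+1$. Let $P_0$ arise from $P^+$ by dividing every slab width by $u$ and then capping it at $W$. This pocket has at most $(nW)^2$ pixels, so we can compute a kernel $K_0$ of it. Lemma~\ref{le:stretch}(a) gives $\opt(uP_0)\le\opt(P^+)$. By Lemma~\ref{le:blowup},
\[
|K_0|\le\frac{t+n^2u}{u}\le\frac{13n^2}{\eps}.
\]
The feasible multiset $F$ of Lemma~\ref{le:blowup} therefore meets fewer than $W$ blocks. So each capped slab has a column or row without members, and by Lemma~\ref{le:stretch}(c) we can duplicate it until $F$ is feasible for $P^+$. Finally, Lemma~\ref{le:stretch}(a) maps $F$ to a feasible multiset for $P$. We output the description of $F$ together with this map. The number of turns is at most
\[
\Bigl(1+\frac2u\Bigr)(\opt+n^2u)=\opt+\frac{2\opt}{u}+n^2u+2n^2\le(1+\eps)\opt+\frac{8n^2}{\eps}. \qedhere
\]
\end{proof}

\begin{corollary}\label{co:implicit}
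There is a $5/3$-approximation for minimum-turn tours with running time polynomial in $n$ and $\log N$.
\end{corollary}

\begin{proof}
Compute $t$ as above. If $t\ge432n^2$, then $\opt\ge72n^2$, and Theorem~\ref{th:scheme} with $\eps=1/3$ gives at most $\frac43\opt+24n^2\le\frac53\opt$ turns.

Otherwise, cap every slab width at $720n^2$. The resulting pocket has polynomially many pixels, and its optimum is at most $\opt$ by Lemma~\ref{le:stretch}(a). Theorem~\ref{th:main} gives a feasible multiset for it with at most $\frac53\opt<720n^2$ members. Each capped slab has a column or row without members, so Lemma~\ref{le:stretch}(c) extends the solution to $P$.
\end{proof}

\section{Conclusion}

We have shown that minimum-turn milling can be approximated within $5/3$, and that it has an asymptotic approximation scheme but no PTAS unless P${}={}$NP. The exact threshold remains unknown. We have no example on which our algorithm attains $5/3$, and we were unable to reach the natural next target.

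\begin{problem}
Is there a $3/2$-approximation for minimum-turn tours?
\end{problem}

Inequality~(\ref{eq:1}) gives this factor when the kernel has no loose strips, and inequality~(\ref{eq:2}) approaches it when there are few components. The difficult instances for our analysis combine long paths with many short cycles.

Our hardness proof depends on the tour being connected. Thin pockets cannot serve for cycle covers, since that case is solvable in polynomial time~\cite{abdfms}.

\begin{problem}
Is minimum-turn cycle cover in grid graphs APX-hard?
\end{problem}

The proof also uses many holes. The complexity of the exact problem without holes, asked about in~\cite{abdfms}, is not settled here, and neither is its approximability.

\begin{problem}
Is there a PTAS for minimum-turn tours in simple integral orthogonal polygons?
\end{problem}

\begin{thebibliography}{99}

\bibitem{abdfms}
E.~M. Arkin, M.~A. Bender, E.~D. Demaine, S.~P. Fekete, J.~S.~B. Mitchell, and S.~Sethia, \emph{Optimal covering tours with turn costs}, SIAM J. Comput., 35 (2005), pp.~531--566. arXiv:cs/0309014.

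\bibitem{afm}
E.~M. Arkin, S.~P. Fekete, and J.~S.~B. Mitchell, \emph{Approximation algorithms for lawn mowing and milling}, Comput. Geom., 17 (2000), pp.~25--50.

\bibitem{chr}
N.~Christofides, \emph{Worst-case analysis of a new heuristic for the travelling salesman problem}, Report 388, Graduate School of Industrial Administration, Carnegie Mellon University, 1976.

\bibitem{ej}
J.~Edmonds and E.~L. Johnson, \emph{Matching, Euler tours and the Chinese postman}, Math. Programming, 5 (1973), pp.~88--124.

\bibitem{feige}
U.~Feige, \emph{A threshold of $\ln n$ for approximating set cover}, J. ACM, 45 (1998), pp.~634--652.

\bibitem{fk}
S.~P. Fekete and D.~Krupke, \emph{Covering tours and cycle covers with turn costs: Hardness and approximation}, in Proc. CIAC 2019. arXiv:1808.04417.

\bibitem{fleiner}
T.~Fleiner, \emph{A fixed-point approach to stable matchings and some applications}, Math. Oper. Res., 28 (2003), pp.~103--126.

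\bibitem{slides}
T.~Fleiner, \emph{Two-sided problems with choice functions, matroids and lattices}, lecture slides, Summer School on Matching Problems, Markets, and Mechanisms, Budapest, 2013.

\bibitem{gs}
D.~Gale and L.~S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly, 69 (1962), pp.~9--15.

\bibitem{hoo}
J.~A. Hoogeveen, \emph{Analysis of Christofides' heuristic: Some paths are more difficult than cycles}, Oper. Res. Lett., 10 (1991), pp.~291--295.

\bibitem{km}
S.~Kisfaludi-Bak and D.~Marx, \emph{Approximation schemes for Subset TSP and Steiner Tree on geometric intersection graphs}, arXiv:2603.26397, 2026.

\bibitem{krupke}
D.~Krupke, \emph{Near-optimal coverage path planning with turn costs}, in Proc. ALENEX 2024. arXiv:2310.20340.

\bibitem{rifs}
M.~Ramesh, F.~Imeson, B.~Fidan, and S.~L. Smith, \emph{Optimal partitioning of non-convex environments for minimum turn coverage planning}, IEEE Robot. Autom. Lett., 7 (2022). arXiv:2109.08185.

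\bibitem{schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003, Chapter~29.

\end{thebibliography}

\end{document}
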